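# Bloch cycles and limit Hodge structures without motives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beilinson proved a conjecture of Bloch that expresses a height pairing, on the resolution of a degenerate fiber, as a period of the limit Hodge structure. We give a short proof that uses no motives. We move one of the two cycles by a rational equivalence that defines a Hodge class on the nearby fiber. Subtracting this class identifies the two Hodge structures whose periods are being compared.

## §1. Introduction: the statement and the plan of the proof

**1.1.** *Biextensions.* Cycles and cohomology have rational coefficients, and Hodge structures are mixed. Let $H$ be a pure Hodge structure of weight $-1$. A *biextension* of $H$ is a Hodge structure $E$ with an identification $\operatorname{gr}^WE=\mathbb Q(0)\oplus H\oplus\mathbb Q(1)$. Isomorphisms of biextensions must respect these identifications. Over $\mathbb R$ the piece $H$ splits off, and what remains is the *Hodge period* $\langle E\rangle\in\operatorname{Ext}^1(\mathbb R(0),\mathbb R(1))=\mathbb R$.

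For $q\in\operatorname{Ext}^1(\mathbb Q(0),\mathbb Q(1))=\mathbb C^\times\otimes\mathbb Q$, let $q\cdot E$ be the Baer sum of $E$ and the pullback of $q$, both viewed as extensions of $E/W_{-2}E$ by $\mathbb Q(1)$. Then $\langle q\cdot E\rangle=\langle E\rangle+\log|q|$.

Our biextensions all arise as follows. Take a complex of Hodge structures $L\xrightarrow{\delta}M\xrightarrow{\partial}L'$ with middle cohomology $H$, and morphisms $a:\mathbb Q(0)\to\operatorname{Im}\partial$ and $b:\operatorname{Im}\delta\to\mathbb Q(1)$. Put
$$M_a:=\{(x,c)\in M\oplus\mathbb Q(0):\ \partial x=a(c)\}.$$
The pushout $M_{a,b}$ of $M_a\supset\operatorname{Im}\delta$ by $b$ is a biextension of $H$.

**1.2.** *Disjoint cycles and their height* (see [B1], [Bl1], [H]). Let $Y$ be a smooth proper complex variety of pure dimension $2m+1$, and put $H:=H^{2m+1}(Y)(m+1)$. For disjoint closed subsets $F,F'$ of dimension $\le m$ put
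$$M(F,F'):=H^{2m+1}(Y\smallsetminus F,F')(m+1)=H_{2m+1}(Y\smallsetminus F',F)(-m).$$
The coboundary and the residue (that is, the boundary map in Borel–Moore homology) form a complex
$$H^{2m}(F')(m+1)\xrightarrow{\ \delta\ }M(F,F')\xrightarrow{\ \partial\ }Z_m(F),\tag{1.2.1}$$
where $Z_m(F)$ is the group of $m$-cycles on $F$.

We have $H^{2m+1}_F(Y)=0$ and $H^{>2m}(F')=0$. So the long exact sequences show that the middle cohomology is $H$, that $\operatorname{Im}\partial$ consists of the cycles homologous to zero on $Y$, and that $\operatorname{Ker}\delta$ is the image of $H^{2m}(Y)(m+1)$. Thus cycles $A\in Z_m(F)$ and $B\in Z_m(F')$ that are homologous to zero on $Y$ define a biextension
$$E_{A,B}:=M(F,F')_{A,B}.$$
It does not change when $F,F'$ are shrunk to the supports $|A|,|B|$.

Suppose $Y$ comes from a variety $Y_k$ over a subfield $k\subset\mathbb C$. The *height pairing* of homologically trivial classes $a,b\in CH_m(Y_k)$ is
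$$\langle a,b\rangle_{Y_k}:=\langle E_{A,B}\rangle\in\mathbb R/\mathbb Q\log|k^\times|,$$
where $A,B$ are representatives over $k$ with disjoint supports. We recall in 2.2 why their choice does not matter.

**1.3.** *The degeneration.* Let $X$ be a smooth variety of pure dimension $2m+2$, and let $f:X\to S$ be a proper map to a smooth curve. Assume that $f$ is smooth away from finitely many points $x_\alpha$ of one fiber $X_0$. Assume also that the projectivized tangent cone $Z_\alpha$ of $X_0$ at each $x_\alpha$ is a smooth hypersurface in $P_\alpha:=\mathbb P(T_{x_\alpha}X)$, and call its degree $d_\alpha$. Fix a parameter $t$ at $0\in S$, and shrink $S$ so that $t$ is a unit away from $0$.

Put $P:=\bigsqcup P_\alpha$ and $Z:=\bigsqcup Z_\alpha$. The blowup $Y$ of $X_0$ at the points $x_\alpha$ is smooth of dimension $2m+1$, with exceptional divisor $Z$. Put
$$K:=\operatorname{Ker}\big(H_{2m}(Z)\to H_{2m}(Y)\oplus H_{2m}(P)\big)(-m).$$
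A *Bloch cycle* is an $m$-cycle $A=\sum A_\alpha$ on $Z$ with $cl(A)\in K$. This means that $A$ is homologous to zero on $Y$ and every $A_\alpha$ has degree zero. For $m>0$ the second condition follows from the first: intersect with $Z_\alpha$, whose normal bundle in $Y$ is $\mathcal O(-1)$. So this is the notion used in [B2].

**1.4.** *The limit.* Let $\Psi$ be the limit Hodge structure, with respect to $t$, on the part of
$$H^{2m+1}(X_s)(m+1)=H_{2m+1}(X_s)(-m)$$
where the monodromy is unipotent. Removing the Milnor balls from a nearby fiber $X_s$ leaves a copy of $Y\smallsetminus Z$. This gives maps
$$H_c^{2m+1}(Y\smallsetminus Z)(m+1)\to\Psi\to H^{2m+1}(Y\smallsetminus Z)(m+1).$$
Composing them with the coboundary and the residue, we get
$$H^{2m}(Z)(m+1)\xrightarrow{\ \delta\ }\Psi\xrightarrow{\ \partial\ }H_{2m}(Z)(-m).\tag{1.4.1}$$

In the homological language of [B2], $\partial$ is specialization to $H_{2m+1}(X_0)$ followed by $H_{2m+1}(X_0)\to H_{2m+1}(Y,Z)\to H_{2m}(Z)$, and $\delta$ is its transpose. Since the intersection form is skew, transposition involves a sign convention. We use the same one in (1.2.1) and (1.4.1).

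**Proposition.** *The sequence (1.4.1) is a complex of Hodge structures with middle cohomology $H$. The image of $\partial$ is $K$, and the kernel of $\delta$ is the annihilator of $K$.*

The proof is in 3.4. Two Bloch cycles therefore define a biextension $E^\psi_{A,B}:=\Psi_{cl(A),cl(B)}$ of $H$.

**1.5.** *The result.* Suppose that $f$, $0$, $t$ and the Bloch cycles $A,B$ are defined over a subfield $k\subset\mathbb C$. Let $a,b\in CH_m(Y_k)$ be the classes of $A,B$. The points $x_\alpha$ need not be $k$-rational, and $f$ need not be projective.

**Theorem.** *The classes $a,b$ have representatives $A',B'$ on $Y_k$ with disjoint supports such that the biextensions $E^\psi_{A,B}$ and $E_{A',B'}$ are isomorphic. In particular,*
$$\langle a,b\rangle_{Y_k}=\langle E^\psi_{A,B}\rangle\mod\mathbb Q\log|k^\times|.$$

Together with 2.2 this gives:

**Corollary.** *For any representatives $A',B'$ of $a,b$ over $k$ with disjoint supports, $E_{A',B'}\cong q\cdot E^\psi_{A,B}$ for some $q\in k^\times\otimes\mathbb Q$.*

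The congruence is Bloch's conjecture. It and the corollary are Beilinson's theorems [B2, 1.8 and 1.9]. For nodal curves, Bloch, de Jong and Sertöz [BJS] proved a finer statement. Beilinson lifts $E^\psi_{A,B}$ to a motive, using motivic nearby cycles, a motivic intersection complex and biextensions in dg categories. He assumes that the Hodge realization of motivic sheaves commutes with the six operations; Tubach [T] has since constructed a realization that does. The proof below needs none of these tools and is unconditional.

**1.6.** *The idea.* Consider a curve with a node $t=xy$. Let $A=p-q$, where $p,q\in Y$ lie over the node and have local coordinates $x,y$ respectively. Choose a rational function $h$ on $Y_k$ with leading terms $x$ at $p$ and $1/y$ at $q$, and write $\operatorname{div}h=A-A'$. On the nearby fiber, $x$ and $1/y$ differ by the factor $t$, which the limit Hodge structure does not see. So $d\log h$ defines a Hodge class $\rho$ on the nearby fiber punctured at $A'$. Subtracting $\rho$ turns a class with residue $A$ at the node into a class on $Y$ with residue $A'$. This is the isomorphism of the theorem.

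In general, $A$ is rationally trivial on $P$. We extend such a rational equivalence from $P$ to $Y$ by matching leading terms along $Z$, and then subtract as before. This is done in §4, after the topological preparation of §3.

The local description of nearby cycles in §3 is classical [St1], and the singular points of the total space are also blown up in [I] and [B2]. Working with functions modulo powers of $t$ is an idea from logarithmic geometry, cf. [St2]. For curves, matching leading terms corresponds to the regularization of the Néron pairing in [BJS].

## §2. Kummer classes and the choice of representatives

This section is standard material, cf. [Bl2], [H], [G]. Only 2.1 is needed in §§3–4.

**2.1.** *A reminder.* For a complex variety $T$, let $D\mathcal H(T)$ be Saito's bounded derived category of mixed Hodge modules [S]. All functors are derived. For $\mathcal F\in D\mathcal H(T)$ the groups $H^i(T,\mathcal F)$ are Hodge structures. Put $H^i_{\mathcal H}(T,\mathcal F):=\operatorname{Hom}(\mathbb Q_T,\mathcal F[i])$. We use three facts.

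(a) The groups $H^i_{\mathcal H}$ have Mayer–Vietoris sequences for Zariski open subsets. Each of their elements has an underlying *Hodge class*, that is, a morphism $\mathbb Q(0)\to H^i(T,\mathcal F)$.

(b) A unit $g$ on $T$ has a Kummer class $[g]\in H^1_{\mathcal H}(T,\mathbb Q(1))$. It commutes with pullback, and $[gh]=[g]+[h]$. Let $g$ be a nonzero rational function on an irreducible $T$. On a dense open set where $g$ is a unit we have the Borel–Moore class $[g]\cap[T]$, and its residue is $\operatorname{div}g$. This fixes our sign for residues.

(c) A proper map $\phi:T\to T'$ of smooth varieties has a Gysin morphism $\phi_*\mathbb Q_T\to\mathbb Q_{T'}(c)[2c]$, where $c=\dim T'-\dim T$. Let $\Delta\subset T'$ be a smooth divisor whose pullback $\phi^*\Delta$ is a divisor. The restriction of the Gysin morphism to $\Delta$ acts on cohomology by $y\mapsto\phi_*(y\cap[\phi^*\Delta])$. This is a case of the compatibility of cycle classes with refined pullbacks [F, §19.2].

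**2.2.** Let $Y_k$ be as in 1.2.

**Proposition.** *If $(A_1,B_1)$ and $(A_2,B_2)$ are two pairs of disjoint representatives of $(a,b)$ over $k$, then $E_{A_1,B_1}\cong q\cdot E_{A_2,B_2}$ for some $q\in k^\times\otimes\mathbb Q$.*

*Proof.* (a) Suppose first that $Y$ is projective. By Chow's moving lemma, $b$ has a representative disjoint from both $A_1$ and $A_2$. So we may change one cycle at a time. Since $E_{B,A}\cong E_{A,B}^*(1)$ by Poincaré duality, we may assume $B_1=B_2=B$.

We use the moving lemma of Bloch and Levine [G, Lemma 2.1]: in the higher Chow complex of a smooth projective variety, the chains meeting $|B|\times(\text{each face})$ properly form a quasi-isomorphic subcomplex. Apply it in degree zero and resolve singularities. We obtain
$$A_1-A_2=\sum c_j\,\phi_{j*}\operatorname{div}g_j,$$
where the $V_j$ are smooth projective $k$-varieties of dimension $m+1$, and $\phi_j:V_j\to Y_k$ and $g_j:V_j\to\mathbb P^1$ are maps such that $\phi_j(g_j^{-1}\{0,\infty\})$ misses $|B|$. Let $F$ be the union of these sets with $|A_1|$ and $|A_2|$. The element
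$$\xi:=\sum c_j\,\phi_{j*}[g_j]\in H^{2m+1}_{\mathcal H}(Y\smallsetminus F,\mathbb Q(m+1))$$
has an underlying Hodge class $\bar\xi$ with residue $A_1-A_2$.

The pushout $\widetilde M$ of $M(F,|B|)$ by $B$ is an extension of $M:=M(F,\emptyset)$ by $\mathbb Q(1)$. Its pullback to $M_{A_i}$ is $E_{A_i,B}$. The map $(x,c)\mapsto(x+c\bar\xi,c)$ identifies $M_{A_2}$ with $M_{A_1}$. Hence $E_{A_1,B}\cong q\cdot E_{A_2,B}$, where $q=\bar\xi^*\widetilde M$.

Now $\widetilde M$ is $H^{-1}$ of the cone of the evaluation morphism
$$B:R\Gamma(Y\smallsetminus F)(m+1)[2m+1]\to\mathbb Q(1)[1],$$
so $q^{\pm1}=B\circ\xi$. The function $g_j$ is a unit on the complete variety $\phi_j^{-1}|B|$, hence locally constant there. By the projection formula, $B\circ\xi=\prod g_j(\phi_j^!B)^{c_j}$. The refined pullback $\phi_j^!B$ is represented by a zero-cycle on $\phi_j^{-1}|B|$ defined over $k$. So $q\in k^\times\otimes\mathbb Q$.

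(b) In general, choose a birational morphism $\sigma:Y'\to Y$ over $k$ with $Y'$ smooth and projective. Represent the refined pullbacks of $A_i,B_i$ by cycles $A_i',B_i'$ supported on $\sigma^{-1}|A_i|$ and $\sigma^{-1}|B_i|$. Put $E_i:=E_{A_i,B_i}$ and $E_i':=E_{A_i',B_i'}$. By (a) we may identify $E_1'$ with $q\cdot E_2'$ for some $q\in k^\times\otimes\mathbb Q$. In particular $W_{-1}E_1'=W_{-1}E_2'$.

Let $N_i\subset W_{-1}E_i'$ be the image of $H^{2m+1}_{\sigma^{-1}|A_i|}(Y')(m+1)$. That group has weights $\ge-1$, so $N_i$ is pure of weight $-1$. Consider
$$H^{2m+1}(Y\smallsetminus|A_i|,|B_i|)\xrightarrow{\sigma^*}H^{2m+1}(Y'\smallsetminus\sigma^{-1}|A_i|,|B_i'|)\leftarrow H^{2m+1}(Y'\smallsetminus|A_i'|,|B_i'|).$$
Twist the middle group by $m+1$, pull it back by $cl(A_i')$ and push it out by $B_i'$. The result is $E_i'/N_i$. As $\sigma^*cl(A_i)=cl(A_i')$ with supports and $\sigma_*B_i'=B_i$, we get a morphism $E_i\to E_i'/N_i$. It is the identity in weights $0$ and $-2$, and is induced by $\sigma^*$ in weight $-1$.

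We have $\sigma_*\sigma^*=1$, while $\sigma_*$ kills $\operatorname{gr}^W_{-1}N_i$ because $H^{2m+1}_{|A_i|}(Y)=0$. So $E_1$ and $q\cdot E_2$ both embed in $E_1'/(N_1+N_2)$, and the two embeddings agree on $\operatorname{gr}^W$. By strictness their images coincide. $\square$

## §3. Nearby cycles on the blown-up family

**3.1.** *Functions on the nearby fiber.* For a variety $T$ over $S$, with special fiber $i:T_0\hookrightarrow T$, let $\psi:D\mathcal H(T\smallsetminus T_0)\to D\mathcal H(T_0)$ be the functor of unipotent nearby cycles for $t$ [S]. It commutes with restriction to open subsets and with proper direct images. For $\mathcal F$ on $T$ there is a natural morphism $\iota:i^*\mathcal F\to\psi\mathcal F$, compatible with both operations. For $T=S$, the functor sends an admissible variation to the unipotent part of its limit Hodge structure.

Let $T$ be proper over $S$, and put $\mathcal R_T:=\psi\mathbb Q_T$. For an open $O\subset T$ and a unit $G$ on $O\smallsetminus T_0$, put
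$$\{G\}:=\psi([G])\circ\iota\in H^1_{\mathcal H}(O\cap T_0,\mathcal R_T(1)).$$

**Lemma.** *If $G/t^e$ is a unit on $O$ for some integer $e$, and $g$ is its restriction to $O\cap T_0$, then $\{G\}=\iota[g]$.*

*Proof.* The class $\{G\}$ is additive in $G$, and $\{G/t^e\}=\iota[g]$ by naturality of $\iota$. It remains to see that $\{t\}=0$. By compatibility with direct image, this class is pulled back from the case $T=S$. There it is the limit of the Kummer variation with period $\log t$. That limit, taken with respect to $t$, is split. $\square$

**3.2.** *The local picture.* Let $\widetilde X$ be the blowup of $X$ at the points $x_\alpha$. Its reduced special fiber is $D=Y\cup P$, where $Y$ and $P$ meet transversally along $Z$. View $d=(d_\alpha)$ as a locally constant function on $P$. Then $\operatorname{div}t=Y+dP$, so near $Z$ we have $t=u^dv$ for local equations $u$ of $P$ and $v$ of $Y$.

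Put $\mathcal R:=\mathcal R_{\widetilde X}$. By 3.1, $\Psi=H^{2m+1}(D,\mathcal R)(m+1)$.

The Milnor fiber at a point of $Y\smallsetminus Z$ is contractible. At a point of $P\smallsetminus Z$ it has $d$ contractible components, permuted cyclically by the monodromy. So $\iota:\mathbb Q_D\to\mathcal R$ is an isomorphism off $Z$. At a point of $Z$ the Milnor fiber is an annulus times a polydisc. Its $H^1$ is spanned by the monodromy invariant class $[u]$, and $[v]=-d[u]$ there. Thus the underlying constructible complexes form a truncation triangle
$$\mathbb Q_D\xrightarrow{\ \iota\ }\mathcal R\to\mathbb Q_Z(-1)[-1],\tag{3.2.1}$$
which we normalize by $[u]\mapsto1$.

Let $j$ be the inclusion of $Y\smallsetminus Z$. Restriction maps (3.2.1) to the residue triangle $\mathbb Q_Y\to j_*\mathbb Q\to\mathbb Q_Z(-1)[-1]$, and it is the identity on the third terms. Likewise (3.2.1) maps to the residue triangle of $P\smallsetminus Z$, by $-1/d$ on the third terms.

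**3.3.** *Removing a cycle.* Call a closed subset $C\subset D$ *thin* if $\dim C\le m$ and $\dim(C\cap Z)<m$. For such $C$ put
$$\Psi_C:=H^{2m+1}(D\smallsetminus C,\mathcal R)(m+1).$$
The intersections of $C$ with $Z$ and with $P$ have codimension $\ge m+1$ there. So removing $C$ does not change the cohomology of $Z$ or $P$ in degrees $\le2m$. Recall also that $Z$, a union of smooth hypersurfaces of even dimension, has no odd cohomology.

A class $x\in\Psi_C$ restricts to an ordinary cohomology class on the smooth variety $D\smallsetminus(Z\cup C)$, and so has two residues:

- $\partial x\in H^{2m}(Z\smallsetminus C)(m)=H_{2m}(Z)(-m)$, the residue along $Z$ taken on $Y$;
- $\partial_Cx\in Z_m(C)$, the residue along $C\smallsetminus Z$.

Both are morphisms of Hodge structures, and both are compatible with enlarging $C$.

**Lemma.** *(i) The map $\iota$ identifies $H^{2m+1}(D\smallsetminus C)(m+1)$ with $\operatorname{Ker}\partial\subset\Psi_C$.*

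*(ii) It induces an isomorphism of Hodge structures*
$$\frac{H^{2m+1}(Y\smallsetminus C,\,Z\smallsetminus C)}{\delta\,H^{2m}(P)}(m+1)\ \xrightarrow{\ \sim\ }\ \{x\in\Psi_C:\ \partial x=0,\ |\partial_Cx|\subset Y\}.$$

*Proof.* (i) Take the cohomology sequence of (3.2.1) on $D\smallsetminus C$, and use $H^{2m-1}(Z\smallsetminus C)=0$.

(ii) By excision, the pair $(D\smallsetminus C,P\smallsetminus C)$ gives an exact sequence
$$H^{2m}(P)\xrightarrow{\delta}H^{2m+1}(Y\smallsetminus C,Z\smallsetminus C)\to H^{2m+1}(D\smallsetminus C)\to H^{2m+1}(P\smallsetminus C).$$
Since $H^{2m+1}(P)=0$, a class in the last group vanishes exactly when its residue in $Z_m(C\cap P)$ does. Now apply (i). $\square$

**3.4.** *Proof of the proposition in 1.4.* Take $C=\emptyset$. The lemma gives $\operatorname{Ker}\partial=H^{2m+1}(D)(m+1)$. Since $H^{2m+1}(Z)=H^{2m+1}(P)=0$, the Mayer–Vietoris sequence reads
$$H^{2m}(Y)\oplus H^{2m}(P)\to H^{2m}(Z)\xrightarrow{\ \delta\ }H^{2m+1}(D)\to H^{2m+1}(Y)\to0.$$
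This gives the assertions about the middle cohomology and $\operatorname{Ker}\delta$.

The same sequence embeds $H^{2m+2}(D)$ in $H^{2m+2}(Y)\oplus H^{2m+2}(P)$. The image of $\partial$ is, up to twist, the kernel of the connecting map $H^{2m}(Z)(-1)\to H^{2m+2}(D)$ of (3.2.1). By 3.2, the components of that map on $Y$ and on each $P_\alpha$ are nonzero multiples of the Gysin maps. So $\operatorname{Im}\partial=K$. $\square$

## §4. Moving a Bloch cycle, and the construction of the isomorphism

**4.1.** In this section varieties, functions and cycles are defined over $k$. Sheaves and cohomology refer to their complexifications.

**Proposition.** *For a Bloch cycle $A$ there are a thin set $C$, a cycle $A'$ on $C\cap Y$ rationally equivalent to $A$ on $Y$, and a Hodge class $\rho\in\Psi_C$, such that*
$$\partial\rho=cl(A),\qquad\partial_C\rho=-A'.$$

The proof runs through 4.5. Over $k$, the variety $P$ is a disjoint union of projective spaces over finite extensions of $k$. The cycle $A$ has degree zero on each of them, so it is rationally trivial on $P$. Hence
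$$-A/d=\sum c_j\,\phi_{j*}\operatorname{div}g_j.\tag{4.1.1}$$
Here $c_j\in\mathbb Q$, the map $\phi_j:V_j\to P$ is a projective resolution of an irreducible subvariety of dimension $m+1$, and $g_j\in k(V_j)^\times$.

Dropping the terms with $\phi_j(V_j)\subset Z$ changes $A$ by a rational equivalence on $Z$, which does not affect the proposition. So we assume that there are none. We treat one term $(V,\phi,g)$ at a time, and we are free to replace $g$ by a positive power.

**4.2.** *Thickening $V$.*

**Lemma.** *The map $\phi$ extends to a proper map $\phi:T\to\widetilde X$, where $T$ is smooth, irreducible and quasi-projective of dimension $m+2$, and $V$ is a connected component of the scheme $\phi^{-1}(P)$.*

*Proof.* The image of $V$ lies over a single closed point $x\in X$. A regular system of parameters at $x$ gives an étale map from a neighborhood of $x$ to $\mathbb A^{2m+2}_k$. Blow up and project from the origin. This gives a smooth map $O\to\mathbb P^{2m+1}_k$, where $O$ is a quasi-projective neighborhood in $\widetilde X$ of the exceptional divisor over $x$. On that divisor the map is finite étale.

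The variety $V\times_{\mathbb P^{2m+1}_k}O$ is smooth of dimension $m+2$. In it, the preimage of $P$ is finite étale over $V$, so the graph of $\phi$ is a connected component of this preimage. Let $T^\circ$ be the component of the fiber product that contains the graph.

Compactify $T^\circ$ to a variety projective over $S$. By Hironaka's theorem we can resolve its singularities, and the indeterminacy of its map to $\widetilde X$, by blowing up outside $T^\circ$. Call the result $T$. Then $V$ is open in $\phi^{-1}(P)$, and it is closed because it is complete. $\square$

**4.3.** *Extending $g$.* Give $T_0=\phi^{-1}(D)$ and $T_P:=\phi^{-1}(P)$ their reduced structures. Let $\Gamma=\bigcup\Gamma_i$ be the union of the irreducible components of $T_0$ not contained in $T_P$. Put $\Sigma:=\Gamma\cap T_P$. It has pure dimension $m$, because $T$ is smooth. Since $\phi(V)\not\subset Z$, near $V$ the divisor $\phi^*Y$ has support $\Gamma$. So we have
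$$\Gamma\cap\phi^{-1}(Z)=\Sigma,\qquad V\cap\phi^{-1}(Z)=V\cap\Sigma.\tag{4.3.1}$$

Extend $g$ by $1$ on $T_P\smallsetminus V$. We now extend it to $\Gamma$.

Let $\zeta$ run over the generic points of $\Sigma$. They lie in one affine open subset of $T$, so $\phi^*P$ has a single equation $u$ in their semilocal ring. At each $\zeta$, the function $v=t/u^d$ is an equation of $\phi^*Y$.

If $\zeta\in V$, then $v$ has finite order $\mu_\zeta>0$ in the discrete valuation ring $\mathcal O_{V,\zeta}=\mathcal O_{T,\zeta}/(u)$. After replacing $g$ by a power, we have $\operatorname{ord}_\zeta g=e_\zeta\mu_\zeta$ with $e_\zeta\in\mathbb Z$ for all such $\zeta$. So near $\zeta$, the function $g$ is the restriction to $T_P$ of
$$G_\zeta=v^{e_\zeta}\epsilon_\zeta,\qquad\epsilon_\zeta\in\mathcal O_{T,\zeta}^\times.$$
If $\zeta\notin V$, the same holds with $e_\zeta=0$ and $\epsilon_\zeta=1$. In both cases we may still alter $\epsilon_\zeta$ by a multiple of $u$.

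Let $\Lambda$ be the semilocal ring of $\Gamma$ at the points $\zeta$. It has dimension one, and $u$ is not a zero divisor in it. Choose $N\ge\max|de_\zeta|$. The Artinian ring $\Lambda/u^{2N+1}$ is the product of its localizations. Hence some $r\in\Lambda$ satisfies
$$r\equiv u^{N-de_\zeta}\epsilon_\zeta\pmod{u^{2N+1}\mathcal O_{\Gamma,\zeta}}\qquad\text{for every }\zeta.$$
Define $g:=r/u^N$ on the components of $\Gamma$ that contain some $\zeta$, and $g:=1$ on the others. After altering each $\epsilon_\zeta$ by a multiple of $u$, we have near $\zeta$
$$g=G_\zeta\ \text{ on }T_P\smallsetminus\Sigma,\qquad g=u^{-de_\zeta}\epsilon_\zeta=G_\zeta/t^{e_\zeta}\ \text{ on }\Gamma\smallsetminus\Sigma.\tag{4.3.2}$$
In each equation, the right side is a unit on $T$ at the points of the indicated set.

**4.4.** *The Hodge class.* Let $U_0$ be the open subset of $T_0\smallsetminus\Sigma$ where $g$ is regular and invertible. It is dense in $T_0$. It contains $\phi^{-1}(Z)\smallsetminus\Sigma$, since by (4.3.1) that set lies in $T_P\smallsetminus V$, where $g=1$.

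For each $\zeta$, choose a neighborhood $U_\zeta\subset T_0$ that meets no other component of $\Sigma$, and along which $u,v,\epsilon_\zeta^{\pm1}$ are regular and (4.3.2) holds. Then $U_\zeta\cap U_0=U_\zeta\smallsetminus\Sigma$, and $U_\zeta\cap U_{\zeta'}\subset U_0$ for $\zeta\ne\zeta'$.

By (4.3.2) and the lemma in 3.1, the class $\{G_\zeta\}$ on $U_\zeta$ and the class $\iota[g]$ on $U_0$ agree on $U_\zeta\cap U_0$. Adjoin the sets $U_\zeta$ to $U_0$ one at a time and apply Mayer–Vietoris. We obtain a class
$$\eta\in H^1_{\mathcal H}(U,\mathcal R_T(1)),\qquad U:=U_0\cup\bigcup U_\zeta,\qquad\eta|_{U_0}=\iota[g].$$

The set $T_0\smallsetminus U$ has dimension $\le m$. Its intersection with $\phi^{-1}(Z)$ lies in $\Sigma$ and contains no $\zeta$, so it has dimension $<m$. Therefore $C:=\phi(T_0\smallsetminus U)$ is thin.

Applying $\psi$ to the Gysin morphism of $\phi$ gives a morphism $\phi_*\mathcal R_T\to\mathcal R(m)[2m]$. Restrict $\eta$ to $\phi^{-1}(D\smallsetminus C)$ and push it forward by this morphism. Let $\rho_g\in\Psi_C$ be the underlying Hodge class.

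**4.5.** *Its residues.* Let $n_i$ be the multiplicity of $\Gamma_i$ in $\phi^*Y$. The preimage of $D\smallsetminus(Z\cup C)$ lies in $U_0$, where $\eta=\iota[g]$. So, by naturality of $\iota$ and 2.1(c), the class $\rho_g$ restricts to
$$\phi_*([g]\cap[V])\ \text{ on }P\smallsetminus(Z\cup C),\qquad\sum n_i\,\phi_*([g]\cap[\Gamma_i])\ \text{ on }Y\smallsetminus(Z\cup C).$$
The other components of $T_P$ contribute nothing, as $g=1$ on them. By 2.1(b), the residues of these two classes are the classes of the cycles
$$R_P:=\phi_*\operatorname{div}(g|_V),\qquad R_Y:=\sum n_i\,\phi_*\operatorname{div}(g|_{\Gamma_i}).$$
For a cycle $R$ write $R=R^Z+R^\circ$, where $R^Z$ collects the components lying in $Z$. Then
$$\partial\rho_g=cl(R_Y^Z),\qquad\partial_C\rho_g=R_Y^\circ+R_P^\circ.\tag{4.5.1}$$

We claim that
$$R_Y^Z=-d\,R_P^Z.\tag{4.5.2}$$
By (4.3.1), only the points $\zeta$ contribute to either side. For $\zeta\notin V$ both contributions vanish, since $e_\zeta=0$. For $\zeta\in V$ we have
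$$\sum n_i\operatorname{ord}_\zeta(u|_{\Gamma_i})=\operatorname{length}\mathcal O_{T,\zeta}/(u,v)=\mu_\zeta.$$
So by (4.3.2), $\zeta$ has multiplicity $-de_\zeta\mu_\zeta$ in $\sum n_i\operatorname{div}(g|_{\Gamma_i})$. Its multiplicity in $\operatorname{div}(g|_V)$ is $e_\zeta\mu_\zeta$. This proves (4.5.2).

Now sum over the terms of (4.1.1). Let $C$ be the union of the thin sets, and put
$$\rho:=\sum c_j\rho_{g_j},\qquad A':=-\sum c_jR^\circ_{Y,j}.$$
The cycle $\sum c_jR_{P,j}=-A/d$ lies on $Z$. Hence $\sum c_jR^\circ_{P,j}=0$, and (4.5.2) gives $\sum c_jR^Z_{Y,j}=A$. By (4.5.1), $\partial\rho=cl(A)$ and $\partial_C\rho=-A'$. Finally, $A-A'=\sum c_jR_{Y,j}$ is a combination of direct images of principal divisors, so it is rationally trivial on $Y$. This proves the proposition in 4.1. $\square$

**4.6.** *Proof of the theorem in 1.5.* Take $C$, $A'$ and $\rho$ from 4.1. The variety $Z$ is smooth and projective of dimension $2m$, and $\dim(C\cap Z)<m$. By Chow's moving lemma, $B$ is rationally equivalent on $Z$ to a cycle $B'$ that misses $C$. In particular $|A'|\cap|B'|=\emptyset$. Put $M:=M(C\cap Y,|B'|)$, so that $E_{A',B'}=M_{A',B'}$.

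Let $(\gamma,c)\in\Psi_{cl(A)}$, so that $\partial\gamma=c\cdot cl(A)$. Form
$$x:=\gamma|_{D\smallsetminus C}-c\rho\in\Psi_C.$$
Since $\rho$ is a Hodge class, $(\gamma,c)\mapsto x$ is a morphism of Hodge structures. We have $\partial x=0$ and $\partial_Cx=cA'$. By part (ii) of the lemma in 3.3, $x$ is a class in $H^{2m+1}(Y\smallsetminus C,Z\smallsetminus C)(m+1)$, defined modulo $\delta H^{2m}(P)(m+1)$.

Restrict this class to the pair $(Y\smallsetminus C,|B'|)$. We get an element of $M$ with residue $cA'$. Its ambiguity disappears on pushing out by $B'$, because $B'$ is homologous to zero on $P$. We have thus defined a morphism of Hodge structures
$$\theta:\Psi_{cl(A)}\to E_{A',B'}$$
that commutes with the projections to $\mathbb Q(0)$.

If $c=0$, then $\gamma$ comes from $H^{2m+1}(Y,Z)(m+1)$, and $\theta$ is induced by restriction from $(Y,Z)$ to $(Y,|B'|)$. So $\theta$ induces the identity on $H$. Moreover, for $z\in H^{2m}(Z)(m+1)$ it sends $\delta z$ to $z(B')=z(B)\in\mathbb Q(1)$. Hence $\theta$ passes to a morphism $E^\psi_{A,B}\to E_{A',B'}$ that is the identity on $\operatorname{gr}^W$. This is the required isomorphism. $\square$

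## References

[B1] A. Beilinson, *Height pairing between algebraic cycles*, in K-theory, Arithmetic and Geometry, Lecture Notes in Math. 1289, Springer, 1987.

[B2] A. Beilinson, *Height pairing and nearby cycles*, arXiv:2301.02630.

[Bl1] S. Bloch, *Height pairings for algebraic cycles*, J. Pure Appl. Algebra 34 (1984), 119–145.

[Bl2] S. Bloch, *Cycles and biextensions*, Contemp. Math. 83 (1989), 19–30.

[BJS] S. Bloch, R. de Jong, E. C. Sertöz, *Heights on curves and limits of Hodge structures*, J. London Math. Soc. 108 (2023), 340–361.

[F] W. Fulton, *Intersection Theory*, 2nd ed., Springer, 1998.

[G] S. Gorchinskiy, *Notes on the biextension of Chow groups*, in Motives and Algebraic Cycles, Fields Inst. Commun. 56, Amer. Math. Soc., 2009, 111–148; arXiv:0802.1437.

[H] R. Hain, *Biextensions and heights associated to curves of odd genus*, Duke Math. J. 61 (1990), 859–898.

[I] L. Illusie, *Sur la formule de Picard–Lefschetz*, in Algebraic Geometry 2000, Azumino, Adv. Stud. Pure Math. 36 (2002), 249–268.

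[S] M. Saito, *Mixed Hodge modules*, Publ. RIMS 26 (1990), 221–333.

[St1] J. Steenbrink, *Limits of Hodge structures*, Invent. Math. 31 (1976), 229–257.

[St2] J. Steenbrink, *Logarithmic embeddings of varieties with normal crossings and mixed Hodge structures*, Math. Ann. 301 (1995), 105–118.

[T] S. Tubach, *On the Nori and Hodge realisations of Voevodsky motives*, arXiv:2309.11999.
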